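\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{statement}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Amplitudes and escape times for stationary rotations\\ of a multidimensional rigid body}
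\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find how far and how fast a torque-free asymmetric body in $\R^n$ departs from a stationary rotation after a perturbation of size $\eps$. For rotations in principal planes, the largest deviation is given by an explicit formula, up to a factor depending only on the body. For every unstable stationary rotation, the escape time has order $\log(1/\eps)$, $\eps^{-1}\log(1/\eps)$ or $\eps^{-2/K}$, where the integer $K\ge2$ is read off from the spectral curve. All these orders occur.
\end{abstract}

\section{Introduction}

\subsection{Three-dimensional free rigid body}
Euler's theorem on stationary rotations has a familiar quantitative form. If a rotation about the long or the short axis is disturbed by $\eps$, the angular momentum in the body stays within $O(\eps)$ of its stationary value forever. If the axis is the middle one, the deviation reaches order one, after a time of order $\log(1/\eps)$.

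This paper gives the corresponding statement for all stationary rotations of an asymmetric body in any dimension. The answer is richer than in $\R^3$. A stable rotation may amplify $\eps$ to $\sqrt\eps$, and there are infinitely many different rates of instability.

\subsection{Multidimensional rigid body}
The motion of a free body in $\R^n$ is described by the equations
\begin{equation}\label{euler}
\dot M=[M,\Omega]=[J,\Omega^2],\qquad M=J\Omega+\Omega J,
\end{equation}
where $M,\Omega\in\so(n)$ are the angular momentum and the angular velocity, and $J=\diag(\lambda_1,\dots,\lambda_n)$ is the positive definite mass tensor. Throughout the paper the body is \emph{asymmetric}, that is, the $\lambda_a$ are distinct. The coordinate axes are called principal axes. Put
$$
L(s)=sJ^2+\I M,\qquad N(s)=sJ+\I\Omega .
$$
Both matrices are Hermitian for real $s$. By Manakov \cite{Man}, the system \eqref{euler} is equivalent to
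$$
\dot L=\I[N,L].
$$
Call two values of $M$ \emph{isospectral} if their matrices $L(s)$ have the same eigenvalues for each $s$. All points of a trajectory are then isospectral.

\subsection{Stability for the multidimensional rigid body}
Stability in dimension four was studied by Feh\'er and Marshall \cite{FM}, for a closely related Manakov top, and by Birtea, Ca\c{s}u, Ratiu and Turhan \cite{BCRT}. In arbitrary dimension, Izosimov \cite{Iz1} divided stationary rotations into regular and exotic ones, and in \cite{Iz2} he attached to each regular rotation a diagram made of parabolas and vertical lines. The main theorem of \cite{Iz2} involves two conditions:
\begin{itemize}
\item[(a)] each intersection in the diagram is either real and in the upper half-plane, or infinite;
\item[(b)] the diagram has no tangencies.
\end{itemize}
It states that (a) is necessary for stability, and that (a) and (b) together are sufficient. In \cite{Iz3} it was shown that (a) alone suffices. That proof shows that the equilibrium is isolated in its isospectral set, and it gives no explicit estimate. Instability of exotic rotations was predicted in \cite{Iz1}, and it is stated in \cite{Iz2} subject to a non-resonance hypothesis. In dimension four these rotations form curves on coadjoint orbits, along which nearby solutions may drift \cite{BCRT}.

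These results say whether a rotation is stable. We replace this alternative by two-sided estimates. Theorem \ref{thmA} gives the largest deviation for all regular rotations and all $\eps>0$, uniformly across the boundary of the stability region. It contains the criteria of \cite{Iz2,Iz3}, and shows that (a) and (b) together are exactly the condition for a linear bound. Theorem \ref{thmB} gives the escape time for every unstable rotation, regular or exotic, with no genericity assumption on the rotation.

Our upper bound for the deviation is in the spirit of the result of Bertola and Tovbis \cite{BT}, who bound finite-gap solutions of the nonlinear Schr\"odinger equation by the imaginary parts of the branch points. We also use three known tools: Bernstein-type inequalities for algebraic functions \cite{RY}, the dressing method \cite{ZS,LC}, and the solution of Lax equations by factorization \cite{RS}. The versions we need are proved below.

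\subsection{Structure of the paper}
Section \ref{secMain} contains the results and examples. Section \ref{secTools} collects the tools. Theorem \ref{thmA} is proved in Section \ref{secA}, and Theorem \ref{thmB} in Sections \ref{secLow} and \ref{secUp}. The appendix shows that every exponent in Theorem \ref{thmB} is attained.

\section{Main results}\label{secMain}

\subsection{Stationary rotations}
Let $M_0$ be an equilibrium of \eqref{euler}, and let $\Omega_0,L_0,N_0$ be the corresponding matrices. Being an equilibrium means that $\Omega_0^2$ is diagonal. Join two principal axes when the corresponding entry of $\Omega_0$ is non-zero, and call the spans of the connected components \emph{blocks}. Since $\Omega_0^2$ commutes with $\Omega_0$, on each block we have $\Omega_0^2=-\omega^2$ for some \emph{frequency} $\omega\ge0$. A block is a fixed axis ($\omega=0$), a plane, or a space of even dimension at least four. The rotation is \emph{regular} if all blocks are axes or planes, and \emph{exotic} otherwise.

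The \emph{curve} of a block $U$ is
$$
\Gamma_U=\{(s,\mu)\in\C^2:\ \det\,(L_0(s)-\mu)|_U=0\}.
$$
A point of $\Gamma_U$ is \emph{real} if $s$ is real, in which case $\mu$ is real too. Near any $\sigma\in\R$, the curve is a union of graphs of analytic functions $\mu_a(s)$, called \emph{branches}. The \emph{order of contact} of two branches at $\sigma$ is the order of vanishing of $\mu_a-\mu_b$. It is finite because $J$ has simple spectrum.

\begin{definition}
Let $\|\cdot\|$ be the operator norm, and let $M(t)$ range over the solutions of \eqref{euler} with $\|M(0)-M_0\|\le\eps$. The \emph{amplitude} and the \emph{escape time} are
$$
\Delta(M_0,\eps)=\sup_{M(\cdot),\ t\ge0}\|M(t)-M_0\|,\qquad
T_r(M_0,\eps)=\inf_{M(\cdot)}\,\inf\{t\ge0:\|M(t)-M_0\|\ge r\}.
$$
\end{definition}
We write $f\asymp g$ if $f/g$ lies between two positive constants.

\subsection{Amplitudes}
Let $M_0$ be regular, with blocks $U_i$. Let $\alpha_i\le\beta_i$ be the eigenvalues of $J^2$ on $U_i$, let $I_i=[\alpha_i,\beta_i]$, and let $m_i=\|M_0|_{U_i}\|$. For a fixed axis, $I_i$ is a point, $m_i=0$, and the curve is the line $\mu=\alpha_is$. For a plane, the curve is the conic
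\begin{equation}\label{conic}
q_i(s,\mu):=(\mu-\alpha_is)(\mu-\beta_is)=m_i^2 .
\end{equation}
The substitution $x=\mu/s$, $y=1/s^2$ turns these curves into the parabolic diagram of \cite{Iz2}. Condition (a) thus says that the curves of different blocks meet only at real points, and (b) says that they meet transversally.

Two intervals $I_i,I_j$ are disjoint, nested, or \emph{interlaced} (overlapping but not nested). If $I_j\subset I_i$, put
$$
d_{ij}=m_i-\kappa_{ij}m_j,\qquad
\kappa_{ij}=\frac{\beta_i-\alpha_i}{\sqrt{(\beta_i-\alpha_j)(\beta_j-\alpha_i)}+\sqrt{(\beta_i-\beta_j)(\alpha_j-\alpha_i)}} .
$$
Define
$$
h_{ij}=h_{ji}=\begin{cases}
\eps&\text{if $I_i,I_j$ are disjoint},\\[2pt]
\eps+m_i+m_j&\text{if $I_i,I_j$ are interlaced},\\[2pt]
\bigl(\eps+\max(d_{ij},0)\bigr)\sqrt{\dfrac{\eps+m_i+m_j}{\eps+|d_{ij}|}}&\text{if }I_j\subset I_i,
\end{cases}
$$
and let $h(M_0,\eps)$ be the largest of $\eps$ and the numbers $h_{ij}$, $i\ne j$.

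\begin{theorem}\label{thmA}
There is a constant $C$, depending only on $J$, such that
$$
C^{-1}h(M_0,\eps)\le\Delta(M_0,\eps)\le C\,h(M_0,\eps)
$$
for every regular stationary rotation $M_0$ and every $\eps>0$.
\end{theorem}

Combining this with Proposition \ref{pairs} below, we get the following.

\begin{corollary}\label{cor}
Fix a regular rotation and let $\eps\to0$. If \textup{(a)} and \textup{(b)} hold, then $\Delta\asymp\eps$. If \textup{(a)} holds and \textup{(b)} fails, then $\Delta\asymp\sqrt\eps$. If \textup{(a)} fails, then $\Delta\asymp1$.
\end{corollary}

\subsection{Escape times}
For any stationary rotation, let $k$ be the largest order of contact, at a real point, between branches of blocks with \emph{different} frequencies. Put $k=0$ if there are no such blocks, and let $K=\max(k,2)$.

\begin{theorem}\label{thmB}
Let $M_0$ be any stationary rotation, let $r>0$ be small enough, and let $\eps\to0$.
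\begin{enumerate}
\item If the curves of two blocks with different frequencies meet at a non-real point, then
$$T_r\asymp\log(1/\eps).$$
\item Suppose that there is no such point.
\begin{enumerate}
\item[\textup{(i)}] If $M_0$ is regular and satisfies \textup{(a)}, then $T_r=\infty$.
\item[\textup{(ii)}] If $M_0$ is regular and violates \textup{(a)}, then $T_r\asymp\eps^{-1}\log(1/\eps)$.
\item[\textup{(iii)}] If $M_0$ is exotic, then $T_r\asymp\eps^{-2/K}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The linearized system has an eigenvalue with positive real part in case 1 and in no other case. Cases (ii) and (iii) therefore describe all rotations which are spectrally stable but unstable. In particular, every exotic rotation is unstable.
\end{remark}

\begin{remark}
The constants in Theorem \ref{thmB} depend on $J$, $M_0$ and $r$. Bodies with multiple eigenvalues of $J$ are not treated here.
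\end{remark}

\subsection{Examples}
\begin{example}[Four-dimensional body, regular rotations]
Let $\lambda_1<\dots<\lambda_4$. For the planes $\langle e_1,e_2\rangle$, $\langle e_3,e_4\rangle$ we have $\Delta\asymp\eps$. For $\langle e_1,e_3\rangle$, $\langle e_2,e_4\rangle$ we have $\Delta\asymp\eps+m_1+m_2$. Here the escape time is logarithmic if $\omega_1\ne\omega_2$, and has order $\eps^{-1}\log(1/\eps)$ if $\omega_1=\omega_2$. For $\langle e_1,e_4\rangle$, $\langle e_2,e_3\rangle$, with $m_1+m_2=1$, $\eps\le1$ and $d=d_{12}$, we have
$$
\Delta\asymp\frac{\eps}{\sqrt{|d|}}\quad(d\le-\eps),\qquad
\Delta\asymp\sqrt\eps\quad(|d|\le\eps),\qquad
\Delta\asymp\sqrt d\quad(d\ge\eps).
$$
So stability is lost softly at the Hamiltonian Hopf bifurcation $d=0$. By Theorem \ref{thmA}, the same is true in every dimension, even when several such bifurcations coincide.
\end{example}

\begin{example}[One frequency]
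If $M_0$ is exotic and $\Omega_0^2$ is scalar, then $T_r\asymp1/\eps$. This covers all exotic rotations in dimension four.
\end{example}

\begin{example}[Contact of high order]
For every $k\ge3$, some body in $\R^{2k+1}$ has a rotation with $T_r\asymp\eps^{-2/k}$; see the appendix. The perturbation first produces oscillations of size $\eps^{1/k}$, and their square drives a steady drift.
\end{example}

\section{Preliminaries}\label{secTools}
Matrices which are block-diagonal with respect to a partition of the principal axes form an invariant subspace of \eqref{euler}, on which the system decouples. Hence lower bounds for $\Delta$ and upper bounds for $T_r$ may be proved on a sum of two blocks. We will also use the \emph{mirror symmetry}
$$
L(-s)^\tp=-L(s),\qquad N(-s)^\tp=-N(s).
$$

\subsection{Branches}
We have $N^2=sL-\Omega^2$. At an equilibrium, $L_0(s)$ and $N_0(s)$ commute, and their joint eigenvalues $(\mu,\nu)$ on a block of frequency $\omega$ satisfy
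\begin{equation}\label{numu}
\nu^2=s\mu+\omega^2 .
\end{equation}
If $N_0(s)v=\nu v$ and $|v|=1$, then
\begin{equation}\label{imnu}
\im\nu=(v^*Jv)\im s .
\end{equation}
By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, near a real $\sigma$ the matrix $N_0(s)$ has, in each block, a holomorphic eigenbasis $v_a(s)$ which is orthonormal for real $s$. It is an eigenbasis for $L_0(s)$ as well. We denote the eigenvalues by $\nu_a(s)$ and $\mu_a(s)$. Note that $\nu_a'=v_a^*Jv_a>0$ on the real axis. The Bauer--Fike inequality gives, for complex $s$ near $\sigma$,
\begin{equation}\label{BF}
\|M-M_0\|\le\eps\quad\Longrightarrow\quad
\text{each eigenvalue of $L(s)$ is within $C\eps$ of some $\mu_a(s)$.}
\end{equation}

\begin{statement}\label{tangent}
Let two branches have contact of order at least two at $\sigma$. If their frequencies are equal, then $\nu_a(\sigma)=\nu_b(\sigma)$. Otherwise $\nu_a(\sigma),\nu_b(\sigma)$ are distinct and non-zero, and $\nu_a'(\sigma)\ne\nu_b'(\sigma)$.
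\end{statement}
\begin{proof}
By \eqref{numu}, at $\sigma$ we have $\nu_a^2-\nu_b^2=\omega_a^2-\omega_b^2$ and $\nu_a\nu_a'=\nu_b\nu_b'$. Now use $\nu_a',\nu_b'>0$.
\end{proof}

\subsection{Two blocks of a regular rotation}
\begin{statement}\label{pairs}
Let $U_i,U_j$ be blocks of dimension at most two, and write $d=d_{ij}$ when $I_j\subset I_i$.
\begin{enumerate}
\item If the intervals are disjoint, or nested with $d<0$, then all common points of the two curves are real and transversal.
\item If they are nested with $d=0$, then there are two common points. Both are real, the contact has order two, and $\nu_i'\ne\nu_j'$ there.
\item If they are nested with $d>0$, then there are common points, none of them is real, and $\omega_i\ne\omega_j$.
\item If they are interlaced, then there are two real transversal common points, and two common points with $s$ and $\mu$ purely imaginary.
\end{enumerate}
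Items 1 and 3 remain true when one of the conics \eqref{conic} degenerates into a pair of lines.
\end{statement}
\begin{proof}
Two lines meet transversally at the origin. A line $\mu=xs$ with $x\ne\alpha_i,\beta_i$ meets a non-degenerate conic \eqref{conic} transversally at two points. They are real if $x\notin I_i$ and imaginary if $x$ is inside $I_i$. This settles the cases where $m_im_j=0$.

Let $m_i,m_j>0$. The common points lie in pairs $\pm(s,\mu)$ on the lines whose slopes $x\in\C\mathrm P^1$ solve $q_i/q_j=m_i^2/m_j^2$. Their intersection multiplicity is that of the root $x$, and they are real exactly when $x\in\R\mathrm P^1\setminus I_i$. The function $q_i/q_j$ of $x$ has degree two. For disjoint intervals it runs from $0$ to $+\infty$ on each of the two arcs between them. For interlaced intervals it does so on $I_i\cap I_j$ and on the complement of $I_i\cup I_j$.

For $I_j\subset I_i$, the function is positive on $\R\mathrm P^1\setminus I_i$ and vanishes at the ends of this arc. Its maximum there is the smaller of its two critical values, the other being its minimum on $I_j$. Equating the discriminant of $q_i-cq_j$ to zero gives the critical values
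$$
c=\frac{\bigl(\sqrt{(\beta_i-\alpha_j)(\beta_j-\alpha_i)}\pm\sqrt{(\beta_i-\beta_j)(\alpha_j-\alpha_i)}\bigr)^2}{(\beta_j-\alpha_j)^2},
$$
and the smaller one equals $\kappa_{ij}^2$. This proves the statements about common points.

It remains to exclude $\omega_i=\omega_j=\omega$ in item 3, and $\nu_i'=\nu_j'$ in item 2. In the first case, the sum of the larger eigenvalues of $N_0(s)$ on the two planes runs from $-\infty$ to $+\infty$ for real $s$, and equals $2\omega$ at $s=0$. So it vanishes at some real $s\ne0$, and \eqref{numu} gives a real common point, a contradiction.

In the second case, Proposition \ref{tangent} gives $\omega_i=\omega_j$ and $\nu_i=\nu_j$. Let $\lambda_1,\lambda_2$ and $\lambda_3,\lambda_4$ be the eigenvalues of $J$ on the two planes. The conics $(\nu-s\lambda_1)(\nu-s\lambda_2)=\omega^2$ and $(\nu-s\lambda_3)(\nu-s\lambda_4)=\omega^2$ are tangent. By Euler's identity, the difference of their left-hand sides has zero gradient at the point of tangency. This difference is a non-zero quadratic form divisible by $s$, so it is a multiple of $s^2$, and the tangency is at $s=0$. Hence $\lambda_1+\lambda_2=\lambda_3+\lambda_4$. Also $\mu_i'(0)=\mu_j'(0)$ gives $\lambda_1^2+\lambda_2^2=\lambda_3^2+\lambda_4^2$. These two equalities contradict asymmetry.
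\end{proof}

\subsection{Algebraic functions on an annulus}
The next lemma is a simple inequality of Bernstein type, cf.\ \cite{RY}.

\begin{lemma}\label{bern}
Let $\sigma\in\R$, let $f$ be holomorphic in $R<|s-\sigma|<3R$, and let $p(s,f(s))=0$ for a non-zero polynomial $p$ of degree at most $D$. If $|f|\le1$ at the real points of the annulus, then $|f|\le C$ on $|s-\sigma|=2R$, where $C$ depends only on $D$.
\end{lemma}
\begin{proof}
We may take $\sigma=0$ and $R=1$. Suppose that a sequence $f_l$ violates the claim. Normalize the polynomials $p_l$ and pass to a subsequence, so that $p_l\to p\ne0$. Choose radii in $(1,2)$ and in $(2,3)$ such that the leading coefficient of $p(s,w)$ in $w$ has no zeros on the two circles. For some $C>1$, the polynomial $p$ has no zeros with $s$ on these circles and $|w|=C$. The same holds for $p_l$ with $l$ large. Each circle contains a real point, so $|f_l|<C$ on both circles. The maximum principle gives a contradiction.
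\end{proof}

We apply the lemma to entries of spectral projectors of $L(s)$ and of similar functions of $L(s)$. For all but finitely many $s$ the eigenvalues of $L(s)$ are simple. The entries are then obtained from $s$, eigenvalues and constants by a bounded number of arithmetic operations and square roots, so $D$ is bounded in terms of $n$. For real $s$, the norm of a function of the Hermitian matrix $L(s)$ is the maximum modulus of the function on the spectrum.

\subsection{Exponential instability}
\begin{statement}\label{expo}
Let $M^*$ be an equilibrium as in case 1 of Theorem \ref{thmB}. There are $r,C>0$ such that $T_r(M_0,\eps)\le C\log(1/\eps)$ for all small $\eps$ and all equilibria $M_0$ with $\|M_0-M^*\|\le r$.
\end{statement}
\begin{proof}
In this proof $L,N$ correspond to $M^*$ and are evaluated at the abscissa $s$ of the non-real common point $(s,\mu)$. Take joint right and left eigenvectors $v$ and $w^\tp$ in the two blocks, with eigenvalues $(\mu,\nu_1)$ and $(\mu,\nu_2)$. By \eqref{numu}, $\nu_1^2-\nu_2^2$ is real and non-zero. If $\nu_1-\nu_2$ were real, then $\nu_1$ would be real, contrary to \eqref{imnu}.

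The linearization of \eqref{euler} is $\mathcal DX=\I[N,X]+\I[Y,L]$, where $X=JY+YJ$. Take $Z=vw^\tp$, $X=[J^2,Z]$ and $Y=[J,Z]$. The Jacobi identity and the relation $[N,J^2]+[J,L]=0$ give $\mathcal DX=\I(\nu_1-\nu_2)X$. Since $\mathcal D$ commutes with transposition, $X-X^\tp\ne0$ is an eigenvector in $\so(n,\C)$. The mirror point gives the opposite eigenvalue, so $\mathcal D$ has an eigenvalue with positive real part.

Choose $c>0$ below this real part such that $\mathcal D-c$ has no eigenvalues on the imaginary axis. By Lyapunov's theorem, there is a quadratic form $\Phi$, taking some positive values, whose derivative along $\mathcal D-c$ is positive definite. If $r$ is small, then $\Phi(M-M_0)$ satisfies $\dot\Phi\ge2c\Phi$ as long as $\|M-M_0\|\le r$. Now start with $\Phi\asymp\eps^2$.
\end{proof}

\subsection{Heteroclinic trajectories}
Trajectories of the following kind were found, for a different Manakov top, in \cite{FM}. We obtain them by dressing \cite{ZS,LC}.

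\begin{statement}\label{hetero}
Let $n=4$, and let $M_0$ consist of two planes with interlaced intervals and $\omega_1\ne\omega_2$. Then some solution goes from $M_0$ to $-M_0$. It passes from the $\eps$-neighbourhood of $M_0$ to that of $-M_0$ in time $O(|\omega_1-\omega_2|^{-1}\log(1/\eps))$, uniformly for $(m_1,m_2)$ in a compact subset of $(0,\infty)^2$.
\end{statement}
\begin{proof}
By Proposition \ref{pairs}, there is a real $\theta\ne0$ such that $\theta J^2+M_0$ has real eigenvectors $v_1\in U_1$, $v_2\in U_2$ with the same eigenvalue. They are eigenvectors of $\theta J+\Omega_0$ too, with real eigenvalues $n_1,n_2$. By \eqref{numu} we have $n_1^2-n_2^2=\omega_2^2-\omega_1^2$, so $|n_1-n_2|\ge c|\omega_1-\omega_2|$.

Let $P(t)$ be the orthogonal projector onto $e^{-n_1t}v_1+e^{-n_2t}v_2$, and put
$$
g=1-P+\frac{s-\I\theta}{s+\I\theta}\,P .
$$
We have $(1-P)L_0(\I\theta)P=0$ and $(1-P)(\dot P-\I N_0(\I\theta))P=0$. These identities and their adjoints show that $gL_0g^{-1}$ and $gN_0g^{-1}-\I\dot gg^{-1}$ have no poles at $s=\pm\I\theta$. Expanding at infinity, we see that they are the matrices $L$ and $N$ of
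$$
M=M_0+2\theta[J^2,P],\qquad\Omega=\Omega_0+2\theta[J,P].
$$
They satisfy the Lax equation by construction, so $M(t)$ is a solution.

As $t\to\pm\infty$, the matrix $P$ tends to the projector onto $v_1$ or $v_2$ at the exponential rate $|n_1-n_2|$. In the limit, only the corresponding block of $M_0$ is changed. It does change, because $v_j$ is not a principal axis, and it keeps its spectrum. So it changes sign. Conjugating by a diagonal matrix with entries $\pm1$, we can move the initial end of the trajectory to $M_0$. The other end is then $-M_0$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}
We proceed as follows:
\begin{enumerate}
\item describe the difference of two branches near a real intersection (Section \ref{secLoc});
\item bound $M-M_0$ by contour integrals of spectral projectors (Section \ref{secAup});
\item prove the lower bound for a pair of blocks (Section \ref{secAlow}).
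\end{enumerate}
In this section constants depend only on $J$.

\subsection{Local form of an intersection}\label{secLoc}
Fix two blocks. All our estimates are homogeneous in $(s,M,\eps)$, so we normalize $\eps+m_i+m_j=1$. Then $c\eps\le h_{ij}\le C$. We will argue by contradiction, along sequences with $\eps\to0$ and $M_0\to M^*$.

Consider a real common point of the two curves of $M^*$. It is not the origin, so near it $\mu_i(s)$ and $\mu_j(s)$ are simple eigenvalues on their blocks, analytic in $s,m_i,m_j$. If the intersection is transversal, then $\mu_i-\mu_j$ is a non-vanishing function times $s-\sigma$, with $\sigma$ real. If it is a tangency, the Weierstrass preparation theorem gives
\begin{equation}\label{weier}
\mu_i-\mu_j=(\text{non-vanishing function})\cdot\bigl((s-\sigma)^2+u\bigr),
\end{equation}
where $\sigma,u$ are real analytic in $m_i,m_j$. By Proposition \ref{pairs}, $u$ has the sign of $d_{ij}$. Moreover $\partial u/\partial m_i\ne0$, because $\partial\mu_i/\partial m_i\ne0$ by \eqref{conic}. Thus $u\asymp d_{ij}$, and
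\begin{equation}\label{hu}
h_{ij}\asymp\frac{\eps+\max(u,0)}{\sqrt{\eps+|u|}}\asymp\bigl|\im\sqrt{-u+\I\eps}\,\bigr| .
\end{equation}

\subsection{The upper bound}\label{secAup}
Let $\Sigma_i(s)$ be the set of all $\mu$ for which the smallest singular value of $(L_0(s)-\mu)|_{U_i}$ is at most $\eps$. Let $B_{ij}$ be the set of $s\in\C$ for which $\Sigma_i(s)$ meets $\Sigma_j(s)$.

\begin{statement}\label{cover}
The set $B_{ij}$ is covered by four discs of radius $Ch_{ij}$ with real centres.
\end{statement}
\begin{proof}
Normalize as above. The set $\Sigma_i(s)$ lies within $m_i+\eps$ of $\{s\alpha_i,s\beta_i\}$, so $B_{ij}$ is uniformly bounded. Along a sequence of counterexamples we therefore have $h_{ij}\to0$, and hence $\eps\to0$. The intervals are then disjoint, or nested with $\lim d_{ij}\le0$. So the limit curves have at most four common points, all real.

Every $s\in B_{ij}$ is close to the abscissa of one of these points, and satisfies $|\mu_i(s)-\mu_j(s)|\le C\eps$ for the corresponding branches. At a transversal point this gives one disc of radius $C\eps$. At each of the two points of tangency it gives $|(s-\sigma)^2+u|\le C\eps$. If $u\ge-\eps$, this set lies in a disc of radius $C\sqrt{\eps+|u|}$ about $\sigma$. If $u<-\eps$, it lies in two discs of radius $C\eps/\sqrt{|u|}$ about $\sigma\pm\sqrt{-u}$. It remains to use \eqref{hu}.
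\end{proof}

Let $E_i$ be the orthogonal projector onto $U_i$.

\begin{statement}\label{blocks}
Let $M(t)$ be a continuous isospectral path with $\|M(0)-M_0\|\le\eta$ and $\|[M(t),E_i]\|\le\eta$ for all $i$ and $t$. Then $\|M(t)-M_0\|\le C\eta$.
\end{statement}
\begin{proof}
The path is within $C\eta$ of its block-diagonal part. By Weyl's inequality, the off-diagonal entries of the $2\times2$ blocks lie within $C\eta$ of the spectrum of $\I M_0$. This spectrum has at most $n$ points, and the entries vary continuously. So they move by at most $2nC\eta$.
\end{proof}

Now let $\|M(0)-M_0\|\le\eps$. Cover all the sets $B_{ij}$ by a bounded number of discs with real centres and a common radius $R\asymp h(M_0,\eps)$. If two centres are within $6R$ of each other, delete one of them and multiply $R$ by $7$. After a bounded number of steps, the centres are more than $6R$ apart.

The eigenvalues of $L(s)$ lie in $\bigcup\Sigma_i(s)$ at $t=0$, and hence at all times. Outside the discs the sets $\Sigma_i(s)$ are disjoint. So the spectral projector $\Pi_i(s)$ of $L(s)$ for the eigenvalues in $\Sigma_i(s)$ is holomorphic there, and it tends to $E_i$ as $s\to\infty$. The constant term of the identity $[L,\Pi_i]=0$ at infinity is
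\begin{equation}\label{trace}
\I[M,E_i]=-\Bigl[J^2,\ \frac1{2\pi\I}\oint\Pi_i(s)\,\dd s\Bigr],
\end{equation}
where the integral is over a large circle. Deform this circle into the circles of radius $2R$ about the centres. Since $\|\Pi_i(s)\|\le1$ for real $s$, Lemma \ref{bern} bounds $\Pi_i$ on these circles. Hence $\|[M(t),E_i]\|\le CR$ for all $t$. Proposition \ref{blocks} gives $\Delta\le Ch$.

\subsection{The lower bound}\label{secAlow}
Clearly $\Delta\ge\eps$. It suffices to prove $\Delta\ge ch_{ij}$ when $\R^n=U_i\oplus U_j$. For disjoint intervals there is nothing to prove. For interlaced intervals, apply Proposition \ref{hetero}, first changing $m_i$ slightly if the frequencies are equal. This gives $\Delta\ge\max(m_i,m_j)$, as required.

Let $I_j\subset I_i$. Normalize, and suppose that $\Delta/h_{ij}\to0$ along a sequence. Then $\Delta\to0$, $\eps\to0$ and $h_{ij}/\eps\to\infty$. We may assume that $M_0\to M^*$, and then $\lim d_{ij}\ge0$. A positive limit is excluded by Propositions \ref{pairs} and \ref{expo}. So the curves of $M^*$ are tangent, and \eqref{weier} applies.

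Choose $s$ with $(s-\sigma)^2+u=\pm\I\eps$. Then $\mu_i(s)-\mu_j(s)=O(\eps)$, and $|\im s|\asymp h_{ij}$ by \eqref{hu}. The function $\nu_i-\nu_j$ is real on the real axis, and its derivative does not vanish, by Proposition \ref{pairs}. Replacing $s$ by $\bar s$ if necessary, we get
$$
\gamma:=-\im\,(\nu_i(s)-\nu_j(s))\asymp h_{ij}.
$$

For $M$ near $M_0$, let $\Pi$ be the rank two spectral projector of $L(s)$ for the eigenvalues near $\mu_i(s),\mu_j(s)$. Let $V_0$ be the matrix with columns $v_i(s),v_j(s)$, and let $V=\Pi V_0$. Define $2\times2$ matrices $\Xi,\Theta$ by $LV=V\Xi$ and $\Pi NV_0=V\Theta$. Since $\dot\Pi=\I[N,\Pi]$, we have $\dot V=\I NV-\I V\Theta$. Therefore
$$
\dot\Xi=\I[\Theta,\Xi],\qquad\Theta=\diag(\nu_i(s),\nu_j(s))+O(\Delta).
$$
Let $\xi$ be the traceless part of $\Xi$. Fix $Z\in\so(4)$ of norm one such that $v_i^*Zv_j\ne0$ at the limit point of tangency, and take $M(0)=M_0+\eps Z$. At $t=0$ we have $\xi=O(\eps)$ and $\xi_{12}=\I\eps\,v_i^*Zv_j+o(\eps)$. So, for a large constant $C_0$, the function
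$$
\Phi=C_0|\xi_{12}|^2-|\xi_{21}|^2-|\xi_{11}|^2
$$
is initially positive. As long as it is positive,
$$
\dot\Phi=2\gamma\bigl(C_0|\xi_{12}|^2+|\xi_{21}|^2\bigr)+O(\Delta|\xi_{12}|^2)\ge\gamma\Phi,
$$
because $\Delta=o(\gamma)$. Thus $\Phi$ grows without bound, while $\Xi$ is bounded. This contradiction proves Theorem \ref{thmA}.

\section{Proof of Theorem \ref{thmB}: lower bounds}\label{secLow}
In case 1 the lower bound is Gronwall's inequality, and the upper bound is Proposition \ref{expo}. Case (i) follows from Corollary \ref{cor}. From now on we assume that the curves of blocks with different frequencies meet only at real points. Constants may depend on $M_0$, and we put
$$\rho=\eps^{1/K}.$$
The steps are:
\begin{enumerate}
\item include \eqref{euler} in a family of commuting flows defined near $M_0$ (Section \ref{secFlows});
\item remove the periodic flows, leaving a flow of speed $O(\rho^2)$ (Section \ref{secSlow});
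\item gain a logarithm for regular rotations (Section \ref{secLog}).
\end{enumerate}

\subsection{Commuting flows}\label{secFlows}
Let $\Gamma$ be the union of the curves $\Gamma_U$. Call a point $(s,\mu)\in\Gamma$ \emph{special} if the joint eigenvalues $(\mu,\nu)$ of $L_0(s),N_0(s)$ over it include $\nu=0$ or two different values of $\nu$. There are finitely many special points, and all of them are real. Indeed, at a non-real point $\omega$ is unique by assumption, and then \eqref{numu} and \eqref{imnu} determine a unique $\nu\ne0$.

Near each non-special point, let $\varphi(s,\mu)$ be the branch of $\sqrt{s\mu+\omega^2}$ which equals $\nu$ at that point. By continuity of the joint spectrum, these germs define a holomorphic function near the non-special part of $\Gamma$.

Let $S\subset\R$ be the set of abscissas of special points. Around the points $\sigma\in S$, fix small disjoint discs $D_\sigma$ of equal radius, in which the functions $\mu_a-\mu_b$ and $\nu_a$ have no zeros other than $\sigma$. We write $z=s-\sigma$ in $D_\sigma$. A \emph{symbol} is a function $f$, holomorphic near the part of $\Gamma$ lying over the circles $\partial D_\sigma$, such that
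$$
f(\bar s,\bar\mu)=\overline{f(s,\mu)},\qquad f(-s,-\mu)=-f(s,\mu).
$$
For example, $\varphi$ is a symbol. For $M$ near $M_0$, put $F(s)=f(s,L(s))$ on the circles. Write $F=F_++F_-$, where $F_+$ is holomorphic inside the discs, and $F_-$ is holomorphic outside them and vanishes at infinity. Define
$$
X_f(M)=[J^2,F_1],\qquad F_1=\lim_{s\to\infty}sF_-(s)=\frac1{2\pi\I}\sum_{\sigma\in S}\oint_{\partial D_\sigma}F(s)\,\dd s .
$$
The symmetries of $f$ make $F_1$ real and symmetric, so $X_f$ is a vector field on a neighbourhood of $M_0$ in $\so(n)$. The first three items below are the usual factorization argument \cite{RS}.

\begin{statement}\label{flows}\quad
\begin{enumerate}
\item Along $X_f$ we have $\dot L=\I[F_+,L]=-\I[F_-,L]$.
\item The fields $X_f$ commute.
\item If $f$ is locally constant and integer-valued, then each trajectory of $X_f$ defined on $[0,2\pi]$ is $2\pi$-periodic.
\item The field $X_\varphi$ is the right-hand side of \eqref{euler}.
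\end{enumerate}
\end{statement}
\begin{proof}
1. The function $[F_-,L]=-[F_+,L]$ is entire and bounded, so it equals $[F_1,J^2]$.

2. Let $G$ correspond to a second symbol. The commutator of the two fields acts on $L$ by commutation with $[F_-,G]_-+[F,G_-]_--[F_-,G_-]$, up to sign. This expression is $[F,G]_-=0$.

3. Solve $\dot g_\pm=\pm\I F_\pm g_\pm$ with $g_\pm|_{t=0}=1$. Then $L=g_\pm L|_{t=0}\,g_\pm^{-1}$, and $g_-^{-1}g_+=\exp(\I tF|_{t=0})$ on the circles. At $t=2\pi$ the right-hand side is $1$, so $g_-=1$ by Liouville's theorem.

4. The matrix $F=\varphi(s,L(s))$ is holomorphic outside the discs. At infinity, $F=sJ+F_0+O(1/s)$ and $F^2=sL+O(1)$. Hence $JF_0+F_0J=\I M$, which means that $F_0=\I\Omega$. So $F_+=N$.
\end{proof}

\subsection{The slow flow}\label{secSlow}
For $c>0$, let $\chi_c$ be the locally constant symbol which equals $\pm1$ near the branches over $\partial D_\sigma$ with $\nu_a(\sigma)=\pm c$, and $0$ near the other branches. Only finitely many $\chi_c$ are non-zero. Put
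$$
\psi=\varphi-\sum_c c\,\chi_c .
$$
Near the branch $a$ we have $\psi=\varphi-\nu_a(\sigma)$.

\begin{statement}\label{key}
Let $M$ lie in a small fixed ball about $M_0$ and be isospectral to a matrix within $\eps$ of $M_0$. Then, outside the discs, $F_-=O(\rho)$ for $f=\chi_c$ and $F_-=O(\rho^2)$ for $f=\psi$. The same bounds hold for $F_1$.
\end{statement}
\begin{proof}
At $\sigma\in S$, divide the branches into groups according to the pair $(\mu_a(\sigma),\nu_a(\sigma))$. This pair determines the frequency. Branches from different groups have contact of order at most $K$. For different frequencies this is the definition of $k$, and for equal frequencies it follows from Proposition \ref{tangent}. By \eqref{BF}, for a large constant $R$ the eigenvalues of $L(s)$ therefore split into the same groups throughout the part of $D_\sigma$ where $|z|\ge R\rho$.

On this annulus, the symbols extend holomorphically to the $C\eps$-neighbourhood of each group. This is clear for $\chi_c$, and for $\psi$ on a group with $\nu_a(\sigma)\ne0$. If $\nu_a(\sigma)=0$, write
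$$
\psi=z\sqrt{(s\mu+\omega^2)/z^2}.
$$
The radicand is $\nu_a'(\sigma)^2+O(|z|)+O(\eps/|z|^2)$, which lies in the right half-plane because $K\ge2$. In both cases $\psi=O(|z|)$.

Thus $F$ extends to the annulus. At its real points, $F=O(1)$ for $\chi_c$ and $F=O(|z|)$ for $\psi$. By Lemma \ref{bern}, the same bounds hold on $|z|=2R\rho$. Shrink the contours in the Cauchy integrals for $F_-$ and $F_1$ to these circles.
\end{proof}

Let $\|M(0)-M_0\|\le\eps$, and let $\widetilde M(t)$ be the trajectory of $X_\psi$ starting at $M(0)$. By Proposition \ref{flows}, $M(t)$ is obtained from $\widetilde M(t)$ by applying the flows of the $\chi_c$ for the times $ct$. These flows are isospectral, have speed $O(\rho)$, and are $2\pi$-periodic. So they move points by $O(\rho)$, however long they run. Consequently, if $r$ is small,
\begin{equation}\label{shadow}
\|M(t)-\widetilde M(t)\|\le C\rho,\qquad\Bigl\|\frac{\dd}{\dd t}\widetilde M(t)\Bigr\|\le C\rho^2
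\end{equation}
until $\widetilde M$ leaves the ball of radius $2r$ about $M_0$. Hence $T_r\ge c\rho^{-2}=c\,\eps^{-2/K}$, which is the lower bound in case (iii).

\subsection{Regular rotations}\label{secLog}
Let $M_0$ be regular, so that $K=2$ by Proposition \ref{pairs}. Let $L(s,t)$ correspond to $\widetilde M(t)$. Outside the discs $D_\sigma$ we have $L(s,t)=gL(s,0)g^{-1}$, where $\dot g=-\I F_-g$ and $g|_{t=0}=1$. The matrix $g$ is holomorphic there, and $\|g^{\pm1}\|\le e^{C\eps t}$ by Proposition \ref{key}.

Draw small fixed circles about the abscissas of all common points of the curves of different blocks. Outside them, the spectral projector $\Pi_i(s,t)$ continuing $E_i$ is holomorphic, and \eqref{trace} holds. At a real abscissa the contact has order at most two. By \eqref{BF} the circle can be shrunk to radius $O(\sqrt\eps)$, and by Lemma \ref{bern} it contributes $O(\sqrt\eps)$. On a circle about a non-real abscissa we have $\Pi_i(s,0)=E_i+O(\eps)$, and $g$ is holomorphic inside. Hence
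$$
\oint\Pi_i(s,t)\,\dd s=\oint g\,(\Pi_i(s,0)-E_i)\,g^{-1}\dd s=O(\eps e^{2C\eps t}).
$$
Proposition \ref{blocks} now gives $\|\widetilde M(t)-M_0\|=O(\sqrt\eps+\eps e^{2C\eps t})$. Together with \eqref{shadow}, this shows that $T_r\ge c\,\eps^{-1}\log(1/\eps)$.

\section{Proof of Theorem \ref{thmB}: upper bounds}\label{secUp}
Three cases remain: regular rotations, exotic rotations with $K=2$, and exotic rotations with $k\ge3$.

\subsection{Regular rotations}
In case (ii), two blocks with the same frequency have a non-real common point. By Proposition \ref{pairs}, they are planes with interlaced intervals. Increase $m_i$ by $\eps/2$ and apply Proposition \ref{hetero}. This gives $T_r\le C\eps^{-1}\log(1/\eps)$.

\subsection{Exotic rotations}
We show that $T_r\le C/\eps$ for every exotic rotation, which settles the case $K=2$.

Let $Y_\eta$ be the vector field \eqref{euler} for the mass tensor $J_\eta=(J^2+\eta)^{1/2}$. Its Hamiltonian is a multiple of
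$$
\sum_{a<b}\frac{b_a-b_b}{\lambda_a^2-\lambda_b^2}\,M_{ab}^2,
$$
where the $b_a$ are the eigenvalues of $J_\eta$. All functions of this form, with arbitrary $b_a$, Poisson commute \cite{Man,MF}. So the zero set of $Y_\eta$ is invariant under $Y_0$.

The point $M_\eta=J_\eta\Omega_0+\Omega_0J_\eta$ is a zero of $Y_\eta$, because $\Omega_0^2$ is diagonal, and $M_\eta=M_0+O(\eta)$. On the solution of \eqref{euler} starting at $M_\eta$, we therefore have
$$
\dot M=Y_0(M)-Y_\eta(M)=\eta\,Y(M)+O(\eta^2),\qquad Y(M)=\tfrac12[M,J^{-1}\Omega J^{-1}].
$$
A direct computation gives $2Y(M_0)=J^{-1}[J^2,\Omega_0J^{-1}\Omega_0]J^{-1}$. Suppose that this vanishes. Then $\Omega_0J^{-1}\Omega_0^{-1}$ is diagonal on each block of non-zero frequency. Its eigenvectors $\Omega_0e_a$ have distinct eigenvalues, so they lie on principal axes, and $M_0$ is regular.

Hence $Y(M_0)\ne0$. In a small ball about $M_0$, the component of $\dot M$ along $Y(M_0)$ is then at least $c\eta$. It remains to take $\eta\asymp\eps$.

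\subsection{Contact of order $k\ge3$: choice of the perturbation}
Now $\rho=\eps^{1/k}$. Take two branches, numbered $1$ and $2$, which have contact of order $k$ at $\sigma_0$ and belong to blocks $U_1,U_2$ with different frequencies. We may assume that $\R^n=U_1\oplus U_2$ and, by Proposition \ref{pairs}, that $\dim U_1>2$. By Proposition \ref{tangent}, $\sigma_0\in S$ and
$$
\gamma:=\nu_1'(\sigma_0)-\nu_2'(\sigma_0)\ne0 .
$$
On $U_1$ we have $\mu_a(0)=2\nu_a(0)\nu_a'(0)\ne0$. So the point of contact is not the origin, and it differs from its mirror image.

At each $\sigma\in S$, divide the branches into \emph{clusters}: two branches are in the same cluster if their contact has order at least $k$. A cluster is \emph{mixed} if it contains branches of both blocks. It then consists of two \emph{halves}, one for each block, and branches from different halves have contact of order exactly $k$. By Proposition \ref{tangent} and \eqref{numu}, the numbers $\nu_a(\sigma)\ne0$ and $\nu_a'(\sigma)$ are constant on each half. The \emph{main} cluster is the one containing the branches $1$ and $2$.

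Consider the triples $(\sigma,a,b)$, where $\sigma\in S$, the branch $a$ belongs to $U_1$, the branch $b$ belongs to $U_2$, and $\mu_a(\sigma)=\mu_b(\sigma)$.

\begin{statement}\label{Z}
There is $Z\in\so(n)$ of norm one, with zero diagonal blocks, such that $v_a(\sigma)^*Zv_b(\sigma)$ is non-zero for the triple $(\sigma_0,1,2)$ and its mirror image, and zero for all other triples.
\end{statement}
\begin{proof}
The matrix $X=v_a(\sigma)v_b(\sigma)^*$ commutes with $L_0(\sigma)$, so $\mathrm{ad}_{J^2}^{-1}\mathrm{ad}_{M_0}X=\I\sigma X$ in the space of off-diagonal blocks. For a fixed $\sigma$ these matrices are orthonormal. Hence all of them are linearly independent, and there is a complex block $Z'$ on which only the functional of $(\sigma_0,1,2)$ is non-zero. Complex conjugation takes $v_a(\sigma)$ to a multiple of the eigenvector of the mirror branch at $-\sigma$. So $\re Z'$, extended to a skew-symmetric matrix and normalized, has the required properties.
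\end{proof}

Let $\widetilde M(t)$ be the trajectory of $X_\psi$ starting at $M_0+\eps Z$. Below, $L$ and $F=\psi(s,L)$ refer to $\widetilde M(t)$, while it stays near $M_0$. Put $\rho_1=\eps^{1/(k-1)}=o(\rho)$. By \eqref{BF}, the spectral projector $\Pi^{\rm cl}$ of each cluster is holomorphic for $|z|\ge R\rho_1$, and by Lemma \ref{bern} it is bounded for $|z|\ge2R\rho_1$.

Fix a cluster, a branch $b$ in it, and put $z=\rho\zeta$. At $t=0$, write $\eps^{-1}(L(s)-\mu_b(s))$ in the basis $v_a(s)$. Its off-diagonal entries are bounded, and its diagonal entries outside the cluster tend to infinity, uniformly on compact subsets of $\zeta\ne0$. Taking the Schur complement, we see that its eigenvalues belonging to the cluster converge to those of
\begin{equation}\label{model}
\diag(c_a\zeta^k)+\bigl(\I\,v_a(\sigma)^*Zv_{a'}(\sigma)\bigr)_{a,a'},\qquad c_a=\lim_{z\to0}\frac{\mu_a-\mu_b}{z^k},
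\end{equation}
where $a,a'$ run over the cluster. These eigenvalues do not depend on $t$. The numbers $c_a$ from different halves are different.

Let $\Pi$ be the spectral projector of the $U_1$-half of the main cluster. It is holomorphic and bounded for $|z|\ge2R\rho$. Expand it as
$$
\Pi(\sigma_0+\rho\zeta)=\sum_{l\in\mathbb Z}p_l\,\zeta^{-l}.
$$
The matrices $p_l$ are Hermitian. We have $p_l=O((2R)^l)$ and $p_{-l}=O((C\rho)^l)$ for $l\ge0$.

\begin{statement}\label{velocity}
Uniformly in $t$,
$$
\frac{\dd}{\dd t}\widetilde M=2\gamma\rho^2\,[J^2,\re p_2]+o(\rho^2).
$$
\end{statement}
\begin{proof}
Split $F_1$ into the integrals of $F\Pi^{\rm cl}$ over all clusters. A cluster which is not mixed lies in one group, in the sense of the proof of Proposition \ref{key}. Since $\rho_1\ge\sqrt\eps$, that proof applies with $\rho_1$ in place of $\rho$, and the contribution is $O(\rho_1^2)$.

For a mixed cluster other than the main one and its mirror image, the matrix \eqref{model} is diagonal. So, for any $\eta>0$ and small $\eps$, the two halves stay separated for $|z|\ge\eta\rho$. Shrinking the contour to $|z|=2\eta\rho$ bounds the contribution by $C\eta^2\rho^2$, with $C$ independent of $\eta$. Thus it is $o(\rho^2)$.

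For the main cluster, Lemma \ref{bern} gives
$$
F\Pi^{\rm cl}=\gamma z\,\Pi+\nu_2'(\sigma_0)\,z\,\Pi^{\rm cl}+O(\rho^2)\quad\text{on }|z|=2R\rho .
$$
The integral of $z\Pi^{\rm cl}$ is $O(\rho_1^2)$, so the contribution is $\gamma\rho^2p_2+o(\rho^2)$. The mirror cluster contributes the transposed matrix.
\end{proof}

\subsection{Contact of order $k\ge3$: the drift}
Let $Q$ and $Q'$ be the orthogonal projectors onto the spans of the vectors $v_a(\sigma_0)$ in the $U_1$-half and in the $U_2$-half of the main cluster.

\begin{statement}\label{convex}
There is a linear function $\ell$ on $\so(n)$, depending only on the $U_1$-block, such that $\ell(-\gamma[J^2,\re P])\ge\Tr P$ for all Hermitian $P\ge0$ with $QP=P$.
\end{statement}
\begin{proof}
Such matrices with trace one form a compact convex set. By the separation theorem, it suffices to show that $\re P$ cannot be diagonal unless $P=0$.

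Let $P=D+\I H$, with $D$ real diagonal and $H$ real. We have $N_0(\sigma_0)P=\nu P$ and $L_0(\sigma_0)P=\mu P$, where $\nu=\nu_1(\sigma_0)$ and $\mu=\mu_1(\sigma_0)$. The imaginary parts of these equations are
$$
\Omega_0D=(\nu-\sigma_0J)H,\qquad M_0D=(\mu-\sigma_0J^2)H .
$$
Suppose that $D_{bb}\ne0$, so that $e_b\in U_1$. If $(\Omega_0)_{ab}\ne0$, then $H_{ab}\ne0$, and comparing the $(a,b)$ entries gives
$$
\lambda_a(\nu-\sigma_0\lambda_b)=\mu-\nu\lambda_b .
$$
If $\nu=\sigma_0\lambda_b$, this yields $\nu^2=\sigma_0\mu$, contradicting \eqref{numu}, since $\omega_1\ne0$. So $\lambda_a$ is uniquely determined, and $\Omega_0e_b$ is a multiple of $e_a$. As $\Omega_0^2$ is scalar on $U_1$, the plane $\langle e_a,e_b\rangle$ is a block. This contradicts $\dim U_1>2$. Thus $D=0$, and $P=0$.
\end{proof}

\begin{statement}\label{drift}
There are $r_0,c>0$ with the following property for all small $\eps$. If $\widetilde M$ stays within $r_0$ of $M_0$ up to the time $t_0+1/\rho$, where $t_0\ge0$, then
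$$
\ell\bigl(\widetilde M(t_0+1/\rho)-\widetilde M(t_0)\bigr)\ge c\rho .
$$
\end{statement}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\eps,r_0,c\to0$. Put $t=t_0+\tau/\rho$, where $0\le\tau\le1$.

\emph{Passage to the limit.} We have $\dot\Pi=\I[F_+,\Pi]$, and in $D_{\sigma_0}$
$$
F_+=\rho\,G_0+z\,G_1+O(z^2).
$$
Here $G_0$ is bounded, as one sees by shrinking the contours in the Cauchy integral for $F_+(\sigma_0)$, as in Proposition \ref{key}. Since $F_+$ depends analytically on $\widetilde M$, and $\widetilde M\to M_0$, the matrix $G_1$ tends to
$$
G=\sum_a\nu_a'(\sigma_0)\,v_a(\sigma_0)v_a(\sigma_0)^* .
$$
For the same reason $p_0\to Q$. Comparing Laurent coefficients, we get
\begin{equation}\label{pl}
\frac{\dd p_l}{\dd\tau}=\I[G,p_{l+1}]+\I[G_0,p_l]+o(1),\qquad l\ge1 .
\end{equation}
So, along a subsequence, $p_l\to P_l(\tau)$ uniformly in $\tau$. For large $|\zeta|$, the projector $\Pi$ converges to
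$$
\widehat\Pi=Q+P_1\zeta^{-1}+P_2\zeta^{-2}+\cdots .
$$
The projector $\Pi^{\rm cl}$ of the main cluster converges to $Q+Q'$, because it is holomorphic and bounded down to the smaller scale $\rho_1$. Hence $\widehat\Pi^2=\widehat\Pi=(Q+Q')\widehat\Pi(Q+Q')$. In particular,
$$
P_1=QP_1Q'+Q'P_1Q,\qquad QP_2Q=-QP_1^2Q .
$$

\emph{The coefficient $P_1$ vanishes.} The $U_1$-block of $P_2$ is $QP_2Q$. By Propositions \ref{velocity} and \ref{convex}, the increment of $\ell$ divided by $\rho$ has a limit, which is at least
$$
2\int_0^1\Tr(QP_1^2Q)\,\dd\tau=\int_0^1\Tr P_1^2\,\dd\tau .
$$
By assumption this limit is not positive. So $P_1\equiv0$.

\emph{All coefficients vanish.} Suppose that $P_1\equiv\dots\equiv P_l\equiv0$. Integrating \eqref{pl} over subintervals gives $[G,P_{l+1}]\equiv0$. The identities for $\widehat\Pi$ give $P_{l+1}=QP_{l+1}Q'+Q'P_{l+1}Q$. Commutation with $G$ multiplies these two terms by $\gamma$ and $-\gamma$, so $P_{l+1}\equiv0$. Thus $\widehat\Pi\equiv Q$.

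\emph{Contradiction.} At $\tau=0$ consider $\Lambda=\eps^{-1}(L(s)-\mu_2(s))\Pi^{\rm cl}$. By \eqref{BF} and Lemma \ref{bern}, it is $O(1+|\zeta|^k)$ for $|z|\ge2R\rho_1$. A subsequence therefore converges on $\zeta\ne0$ to a matrix polynomial in $\zeta$. Since $\widehat\Pi$ is constant, the limit of $\Tr(\Pi\Lambda)$ is a polynomial.

On the other hand, $\Tr(\Pi\Lambda)$ is the sum of the rescaled eigenvalues in the $U_1$-half. The matrix \eqref{model} for the main cluster has just one pair of non-zero off-diagonal entries, in the positions $(1,2)$ and $(2,1)$, of modulus $w>0$ say. Also $c_2=0$ and $c_1\ne0$. So the limit of this sum is a polynomial plus a branch of
$$
\sqrt{\tfrac14c_1^2\zeta^{2k}+w^2},
$$
which is not a polynomial.
\end{proof}

Let $2r\le r_0$. Applying Proposition \ref{drift} on consecutive intervals, we see that $\widetilde M$ leaves the ball of radius $2r$ about $M_0$ within the time $C\rho^{-2}$. By \eqref{shadow}, $T_r\le C\eps^{-2/k}$. This completes the proof of Theorem \ref{thmB}.

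\appendix
\section{Appendix: contact of prescribed order}

\begin{statement}
For every $k\ge3$ there is an asymmetric body in $\R^{2k+1}$ with a rotation as in case \textup{(iii)} of Theorem \ref{thmB} and $K=k$.
\end{statement}
\begin{proof}
Let $\Omega$ be the standard complex structure on $\R^{2k}$. We first find a symmetric matrix $H$ with simple spectrum such that $X=\Omega H$ has one Jordan block of size $k$ for each of the eigenvalues $\pm\I$.

Equip $\C^k$ with the Hermitian form whose matrix has ones on the antidiagonal, and use its imaginary part as the symplectic form. The nilpotent Jordan block $\mathcal N$ is self-adjoint, so $X=\I(1+\eta\mathcal N)$ is a Hamiltonian operator on $\R^{2k}$ for real $\eta$. For $\eta=0$ it is a sum of $k$ rotations. In suitably rescaled Darboux coordinates, its matrix $H$ is then diagonal, with distinct entries $\pm(d_j,d_j^{-1})$. A small $\eta\ne0$ gives the required $H$.

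For this $H$ we have $\det(sH+\I\Omega)=\pm(s^2-1)^k$, and $H+\I\Omega$ has a one-dimensional kernel. For arbitrary symmetric $H$, the determinant has the form $\pm1+c_1s^2+\dots+c_ks^{2k}$. At our $H$ the matrices $X,X^3,\dots,X^{2k-1}$ are linearly independent. Hence so are the differentials of $\Tr X^2,\dots,\Tr X^{2k}$, and those of $c_1,\dots,c_k$. It follows that the $(k-1)$-jet of the determinant at $s=1$ is a submersion as a function of $H$.

Now let $\lambda$ be large. Take $J=\lambda+H$ and $\Omega_0=\Omega$ on $\R^{2k}$, and add a fixed axis on which $J=\lambda$. The curve of this axis is the line $\mu=\lambda^2s$. With $w=\sqrt{1+\lambda^2s^2}$, on $\R^{2k}$ we have
$$
s\,(L_0(s)-\lambda^2s)=(N_0(s)+w)\bigl(sH+\I\Omega-(w-\lambda s)\bigr).
$$
Near $s=1$ the first factor is invertible, and $w-\lambda s\to0$ as $\lambda\to\infty$. By the submersion property, a small change of $H$ makes the determinant of the second factor vanish to order at least $k$ at $s=1$. Its kernel at $s=1$ remains one-dimensional, and $J$ has simple positive spectrum.

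The determinant of $L_0(s)-\lambda^2s$ on $\R^{2k}$ is an even polynomial of degree $2k$, so it is a multiple of $(s^2-1)^k$. Therefore the line meets the curves of the other blocks only at $s=\pm1$. At each of these points it meets a single branch, with contact of order $k$. All the other blocks have frequency one, so we are in case 2 of Theorem \ref{thmB}. The rotation is exotic by Proposition \ref{pairs}.
\end{proof}

\end{document}
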